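\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\smallskip\noindent}
\begin{document}
\title{Which geometric constructions give affine surface area?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K\mapsto K_t\subseteq K$ be a construction on the convex bodies in $\R^n$ that is affinely covariant and monotone under inclusion. We prove that
$$\lim_{t\to0}\frac{|K|-|K_t|}{|B|-|B_t|}=\frac{as(K)}{as(B)}$$
holds for all $K$ if and only if $|K_t|$ is asymptotically additive under cuts by hyperplanes, and if and only if it holds for two explicit bodies. No rate is assumed for the ball $B$. Without such a condition the formula can fail, contrary to one half of a theorem of Werner, and we find the sharp bounds that replace it. For constructions with $K_t\supseteq K$, one monotonicity axiom suffices. For polytopes, covariance and monotonicity always lead to the number of flags.
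\end{abstract}

\bigskip

The affine surface area of a convex body $K$ in $\R^n$ is
$$as(K)=\int_{\partial K}\kappa(x)^{\frac1{n+1}}\,d\mu(x),$$
where $\kappa$ is the generalized Gauss curvature and $\mu$ is the surface measure. It can be recovered from many families $\{K_t\}$ attached to $K$, through the formula
$$\lim_{t\to0}\frac{|K|-|K_t|}{|B|-|B_t|}=\frac{as(K)}{as(B)}.\eqno(*)$$
This was shown for floating bodies in [S-W], for convolution bodies in [Schm], for illumination bodies in [W1] and for Santal\'o regions in [M-W].

Pe\l czy\'nski asked for general conditions that imply $(*)$, and Werner [W2] gave two sets of conditions. (We refer to the arXiv version.) Both require affine covariance and that $|B|-|B_t|$ be asymptotic to a multiple of $t^{2/(n+1)}$. Definition 1 of [W2] adds local comparisons with inscribed and osculating balls. Definition $1'$ adds instead that $K\subseteq L$ implies $K_t\subseteq L_t$, and that $K_t\subseteq{\rm int}(K_s)$ for $s<t$. Theorem 3 of [W2] asserts $(*)$ in both cases.

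Later work has treated further constructions one at a time: Ulam floating bodies [H-S-W], weighted and non-Euclidean floating and illumination bodies [B-L-W], [A-B-W], and gravitational illumination bodies [G-W]. We know of no later general criterion. Monotone affine invariant operators also occur in image analysis, where their action on smooth sets is identified under locality assumptions [A-G-L-M], [C].

We show that Definition $1'$ does not imply $(*)$. A nearly osculating ball contains only a cap of $K$, while monotonicity requires a body that contains all of $K$, and this difference is visible in the limit. Theorem 4 gives the optimal statement under covariance and monotonicity. Our main result, Theorem 3, gives conditions that are necessary and sufficient for $(*)$. One of them is an asymptotic valuation property, in the spirit of the characterization of $as$ by Ludwig and Reitzner [L-R]. The rate for the ball is not needed there, and by Proposition 7 it can also be deleted from Definition 1 of [W2] when $K_t\subseteq K$. Theorem 5 treats families outside $K$. Theorem 6 extends Sch\"utt's formula [S] for floating bodies of polytopes to every monotone construction; for other occurrences of the flag number see [B-S-W], [F-V-W]. Constructions that depend on a weight, or that are neither inside nor outside $K$, are not treated here.

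\bigskip

We use the following notation. Throughout, $n\ge2$ and $\beta=\frac2{n+1}$. The ball with center $y$ and radius $r$ is $B(y,r)$, and $B=B(0,1)$, so that $as(B)=n|B|$. Volume and length are written $|\cdot|$, and $\Delta_t(K)=|K|-|K_t|$. The closed halfspaces bounded by a hyperplane $H$ are $H^\pm$. For $y\notin K$ put $V(K,y)={\rm co}[y,K]\setminus K$. We often write points as $(z,u)\in\R^{n-1}\times\R$, and $\Pi=\{u\ge\|z\|^2/2\}$.

A point $x\in\partial K$ is {\it normal} if near $x$ the boundary is the graph, over the tangent hyperplane, of a function $\frac12Q(z)+o(\|z\|^2)$ with $Q$ a quadratic form. Then $\kappa(x)=\det Q$, and $N(x)$ is the outer unit normal. By Aleksandrov's theorem almost all boundary points are normal. Let $r(x)$ be the largest radius of a ball in $K$ that contains $x$. By [S-W],
\begin{equation}\label{roll}
\int_{\partial K}r(x)^{-a}\,d\mu(x)<\infty\qquad(0\le a<1).
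\end{equation}
With $\sup\emptyset=0$, put
$$\kappa_*(x)=\sup\{\kappa_E(x):E\supseteq K\mbox{ an ellipsoid},\ x\in\partial E\},\qquad
as_*(K)=\int_{\partial K}\kappa_*^{\frac1{n+1}}d\mu .$$
The supremum over $E\subseteq B(0,R)$ is upper semicontinuous, so $\kappa_*$ is measurable. At normal points $\kappa_*\le\kappa$.

\head{Definition 1}
{\it A construction assigns to each convex body $K$ and each $t>0$ a Borel set $K_t$, such that for all invertible affine maps $A$
$$(AK)_{|\det A|t}=A(K_t).$$

It is {\rm inner} if $K_t\subseteq K$, if $K\subseteq L$ implies $K_t\subseteq L_t$, and if some $K_t$ is not empty.

It is {\rm outer} if $K_t\supseteq K$, if for $y\notin K\cup L$
$$V(K,y)\subseteq V(L,y)\ \mbox{ and }\ y\in L_t\quad\mbox{imply}\quad y\in K_t,$$
and if $K\ne K_t\ne\R^n$ for some $K$ and $t$.}

\head{Remarks 2}
(i) Consider an inner construction. Contracting $K$ towards a point of $K_t$ shows that $K_t\subseteq K_s$ for $s<t$. If $y\in K_t$ and $K\subseteq B(y,R)$, then $0\in B_{t/R^n}$. So we may fix $\tau>0$ with $0\in B_\tau$. The center of every ellipsoid $E\subseteq K$ with $|E|\ge t|B|/\tau$ then lies in $K_t$. In particular, $K\setminus K_t$ lies within distance $(t/\tau)^{1/n}$ of $\partial K$. For $y\in{\rm int}(K)$ we put $d(K,y)=\sup\{t:y\in K_t\}$. This is increasing in $K$.

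\smallskip\noindent
(ii) For an outer construction, $V(K,y)$ is star-shaped about $y$, and contraction towards $y$ shows that $K_t$ increases with $t$. For $y\notin K$ we put $d(K,y)=\inf\{t:y\in K_t\}$. This is increasing in $V(K,y)$.

\smallskip\noindent
(iii) In both cases $d(AK,Ay)=|\det A|\,d(K,y)$. Off $\partial K$, the symmetric difference of $K$ and $K_t$ lies between $\{d<t\}$ and $\{d\le t\}$.

\head{Examples for Definition 1}
The first six constructions are inner.

\smallskip\noindent
1. The floating body $F_t(K)$ of [B-L], [S-W]: the set of $y$ such that $|K\cap H^+|\ge t$ whenever $y\in H^+$.

\smallskip\noindent
2. The convolution body $C_t(K)=\{y:|K\cap(2y-K)|\ge2t\}$. We do not assume that $K$ is symmetric.

\smallskip\noindent
3. The Santal\'o region $S_t(K)=\{y\in{\rm int}(K):|(K-y)^\circ|\le1/t\}$.

\smallskip\noindent
4. The Ulam floating body $M_t(K)$: the set of barycenters of the functions $0\le\phi\le1_K$ with $\int\phi=t$.

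\smallskip\noindent
5. For a fixed convex body $L$ with $0\in{\rm int}(L)$, the set of points $A(0)$, where $A$ is affine, $AL\subseteq K$ and $|\det A|\ge t$.

\smallskip\noindent
6. $G_t(K)=\bigcap F_t(E)$, where $E$ runs over the ellipsoids containing $K$.

\smallskip\noindent
7. The illumination body $K\cup\{y\notin K:|V(K,y)|\le t\}$ is outer. So are the sets obtained when $|V(K,y)|$ is replaced by the volume of the convex hull of $V(K,y)$, or by the supremum of the volumes of the simplices in $V(K,y)$.

\bigskip
The main theorem uses the following test body. Let $J_k=[2^{-k},2^{-k}+4^{-k}]$ and $J=\bigcup_{k\ge2}J_k$. Define $\varphi$ by $\varphi(0)=0$ and $\varphi'(s)=|J\cap(-\infty,s]|$. Put $f(z)=\sum_{i=1}^{n-1}\varphi(z_i)$ and
$$T=\{(z,u):z\in[-1,1]^{n-1},\ f(z)\le u\le n\}.$$

\head{Theorem 3}
{\it For an inner construction with $\Delta_t(B)>0$ for all $t>0$, the following are equivalent.

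(a) $(*)$ holds for every convex body $K$.

(b) For every convex body $K$ and every hyperplane $H$ that meets ${\rm int}(K)$,
$$|K_t|=|(K\cap H^+)_t|+|(K\cap H^-)_t|+o(\Delta_t(B))\qquad(t\to0).$$

(c) $(*)$ holds for the two bodies $2B$ and $T$.

\noindent
If they hold, then for every $K$ and every continuous function $\psi$
$$\lim_{t\to0}\frac1{\Delta_t(B)}\int_{K\setminus K_t}\psi=\frac1{as(B)}\int_{\partial K}\psi\,\kappa^{\frac1{n+1}}d\mu .$$}

\head{Theorem 4}
{\it For every inner construction the limit $c=\lim_{t\to0}t^{-\beta}\Delta_t(B)/as(B)$ exists in $[0,\infty)$, and for every convex body $K$
$$c\,as_*(K)\le\liminf_{t\to0}\frac{\Delta_t(K)}{t^\beta}\le\limsup_{t\to0}\frac{\Delta_t(K)}{t^\beta}\le c\,as(K).$$
For the construction $G_t$ we have $c>0$ and $t^{-\beta}\Delta_t(K)\to c\,as_*(K)$ for every $K$.}

\medskip
By [S-W], floating bodies attain the upper bound. So both bounds are sharp for every $K$. If $c>0$, then $(*)$ holds for $2B$ by covariance, and $T$ alone decides in Theorem 3.

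\head{Theorem 5}
{\it For every outer construction there is $c\in(0,\infty)$ such that for every convex body $K$
$$\lim_{t\to0}\frac{|K_t|-|K|}{t^\beta}=c\,as(K).$$
In particular $(*)$ holds.}

\bigskip
Let $\Sigma(R)={\rm co}[0,Re_1,\dots,Re_n]$ and ${\bf1}=(1,\dots,1)$. For a polytope $P$, let ${\rm flag}(P)$ be the number of chains $P^0\subset\dots\subset P^{n-1}$ of faces with $\dim P^i=i$.

\head{Theorem 6}
{\it For an inner construction put $\sigma=\lim_{R\to\infty}d(\Sigma(R),{\bf1})\in(0,\infty]$. Then for every $n$-dimensional polytope $P$
$$\lim_{t\to0}\frac{|P|-|P_t|}{t\,(\log\frac1t)^{n-1}}=\frac{{\rm flag}(P)}{\sigma\,n!\,(n-1)!}.$$}

\medskip
The next statement does not assume monotonicity under inclusion. Its conditions (iv) and (v) are those of Definition 1 in [W2], written as inclusions.

\head{Proposition 7}
{\it Let a construction satisfy $K_t\subseteq K$ and decrease in $t$, with $0\in B_\tau$ for some $\tau$ and $\Delta_t(B)>0$ for all $t$. Assume:

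(iv) There is $C_0$ such that $D_{C_0t}\subseteq K_t$ for every ball $D\subseteq K$ touching $\partial K$.

(v) Let $0<\varepsilon<\min\{1,\rho\}$. If near $x\in\partial K$ the body $K$ lies between balls $D^-\subseteq D^+$ of radii $\rho-\varepsilon$ and $\rho+\varepsilon$ tangent at $x$, then there is a neighborhood $U$ of $x$ such that for small $t$
$$U\cap(D^-)_{(1+\varepsilon)t}\subseteq U\cap K_t\subseteq(D^+)_{(1-\varepsilon)t}.$$
Then $(*)$ holds for every convex body.}

\head{Corollary 8}
{\it (i) The construction $G_t$ satisfies Definition $1'$ of [W2], but $(*)$ fails for $K=[-1,1]^n+\varepsilon B$ when $\varepsilon$ is small. If $n\ge3$, it fails for every smooth body of positive curvature that is not an ellipsoid.

\smallskip\noindent
(ii) Suppose that, for an inner construction, $d(K^j,e_n)$ has a finite limit whenever the convex bodies $K^j$ eventually agree with $\Pi$ on each bounded set. Then $c>0$ and $(*)$ holds for every $K$. This applies to Examples 2, 3 and 5.

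\smallskip\noindent
(iii) For $C_t$, $S_t$ and $M_t$ the limit in Theorem 6 is, respectively,
$$\frac{{\rm flag}(P)}{2^{n-1}n!\,(n-1)!},\qquad\frac{{\rm flag}(P)}{(n!)^2(n-1)!},\qquad\frac{{\rm flag}(P)}{(n+1)^n(n-1)!}.$$}

\head{Remarks}
(i) Like the floating body, $G_t(K)$ is a convex body only for small $t$. Definition $1'$ has to be read in this sense for the examples of [W2] as well.

\smallskip\noindent
(ii) The inner construction $K_t=F_{t/\log(e+|K|/t)}(K)$ has $c=0$ and satisfies $(*)$, by [S-W]. So the rate assumed in [W2] is not necessary. The inner construction $K_t=F_{t^2/|K|}(K)$ satisfies $(*)$ whenever $|K|=|B|$, but not for $2B$. So the behavior of balls cannot be ignored altogether.

\bigskip
The proofs rest on five lemmas. Integration along rays, with a majorant obtained from (\ref{roll}), is the method of [S-W] and [W2].

For an ellipsoid $E$ and $x\in\partial E$, let $h_E$ be the distance from the center to the tangent hyperplane at $x$. Then
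\begin{equation}\label{curv}
\kappa_E(x)^{\frac1{n+1}}=h_E\,(|B|/|E|)^\beta .
\end{equation}
For a positive definite form $Q$ and $\lambda>0$ put $E(Q,\lambda)=\{Q(z)+\lambda u^2\le2u\}$. This ellipsoid has center $(0,1/\lambda)$, volume $\lambda^{-1/\beta}(\det Q)^{-1/2}|B|$, and curvature $\det Q$ at $0$. We write $E(\lambda)$ if $Q=\|\cdot\|^2$.

\head{Lemma 9}
{\it (i) If $K\subseteq E$ and $K$ lies within distance $\delta$ of the tangent hyperplane of the ellipsoid $E$ at $x$, then $\kappa_E(x)^{1/(n+1)}\le C_n\delta|K|^{-\beta}$.

\noindent
(ii) Let $q\ne0$ be a convex polynomial of degree at most two, with $q\le0$ on $K$ and $q(x)=0$ at a point $x\in\partial K$. Then $\nabla q(x)\ne0$, and the curvature of $\{q=0\}$ at $x$ is at most $\kappa_*(x)$.}

\bigskip
In Lemmas 10--12 the construction is inner. Put
$$Y(t)=\{s\in(0,1]:(1-s)e_n\notin B_t\},\qquad m(t)=|Y(t)|.$$
If $E$ is an ellipsoid with center $o$, $x\in\partial E$ and $0<s\le1$, covariance gives
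\begin{equation}\label{ell}
x+s(o-x)\notin E_t\iff s\in Y(t|B|/|E|).
\end{equation}
We call $m$ {\it regular} if it is positive and $m(\lambda t)/m(t)\to\lambda^\beta$ as $t\to0$, for every $\lambda>0$.

\head{Lemma 10}
{\it We have $\Delta_t(B)=(1+o(1))\,as(B)\,m(t)$, and $m(t)/t^\beta$ is nondecreasing on $(0,\tau]$. If $m$ is positive, the following are equivalent: $m$ is regular; $m(2^nt)/m(t)\to2^{n\beta}$; $(*)$ holds for $2B$.}

\bigskip
Let $g(t)$ denote either $t^\beta$ or, if $m$ is regular, $m(t)$. Let $c_g=\lim m(t)/g(t)$, which is $c$ or $1$ respectively.

Translate $K$ so that $B(0,\alpha)\subseteq K\subseteq B(0,1/\alpha)$ for some $\alpha\le1$. For a normal point $x$ put $h=\langle x,N(x)\rangle\in[\alpha,1/\alpha]$, $x(u)=(1-u/h)x$ and
$$\theta_t(x)=|\{u\in(0,h]:x(u)\notin K_t\}|.$$
The affine map $(z,u)\mapsto x(u)+z$, $z\perp N(x)$, preserves volume. Let $\tilde K\subseteq\{u\ge0\}$ be the preimage of $K$. Near $0$ its boundary is $u=\frac12Q(z)+o(\|z\|^2)$, with the same form $Q$ as before. With $r=r(x)$ we have
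\begin{equation}\label{inside}
\{\|z\|^2+\alpha^{-4}u^2\le ru\}\subseteq\tilde K,\qquad\{\|z\|\le\alpha,\ u=h\}\subseteq\tilde K .
\end{equation}
Indeed, on the first set $\|x(u)+z-x\|^2\le2\|z\|^2+2\alpha^{-4}u^2\le2ru$, so its image lies in $B(x-rN(x),r)$. This first set is an ellipsoid with center $(0,u_0)$, where $u_0=\alpha^4r/2<1$, and its volume is at least $u_0^n|B|$.

\head{Lemma 11}
{\it There are $a<1$ and $C$ such that $\theta_t(x)\le C\,g(t)\,r(x)^{-a}$ for all normal points $x$ and all small $t$, uniformly in $x$.}

\head{Lemma 12}
{\it At every normal point,
$$c_g\,\kappa_*(x)^{\frac1{n+1}}\le\liminf_{t\to0}\frac{\theta_t(x)}{g(t)}\le\limsup_{t\to0}\frac{\theta_t(x)}{g(t)}\le c_g\,\kappa(x)^{\frac1{n+1}}.$$}

\head{Lemma 13}
{\it Let the construction be outer. Then $0<d<\infty$, and:

\noindent
(i) There is $b>0$ such that $d(K,y)\ge b|W|$ for every cone $W\subseteq V(K,y)$ with vertex $y$ over an $(n-1)$-dimensional ellipsoid (the base being removed).

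\noindent
(ii) There is $\gamma\in(0,\infty)$ with the following property. Let $K^j\subseteq\{u\ge0\}$ be convex bodies that eventually contain each compact subset of ${\rm int}(\Pi)$ and eventually miss each compact set disjoint from $\Pi$. Then $d(K^j,-e_n)\to\gamma$.}

\bigskip
For an inner construction let $\nu^K_t$ be Lebesgue measure on $K\setminus K_t$ divided by $g(t)$. In polar coordinates,
$$\int_{K\setminus K_t}\psi=\int_{\partial K}\int_{\{u\in(0,h]:\,x(u)\notin K_t\}}\psi(x(u))\,(1-u/h)^{n-1}\,du\,d\mu(x).$$
By Remark 2 (i), the values of $u$ that occur tend to $0$ uniformly. So for continuous $\psi$
\begin{equation}\label{polar}
\int\psi\,d\nu^K_t=\int_{\partial K}(\psi(x)+o(1))\,\frac{\theta_t(x)}{g(t)}\,d\mu(x),
\end{equation}
with $o(1)$ uniform in $x$. By Lemma 11 and (\ref{roll}) the integrands have an integrable majorant. In particular the measures $\nu^K_t$ have bounded mass. By Lemma 12 and Fatou's lemma, every weak limit point $\nu$ as $t\to0$ satisfies
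\begin{equation}\label{weak}
c_g\,\kappa_*^{\frac1{n+1}}\mu\le\nu\le c_g\,\kappa^{\frac1{n+1}}\mu .
\end{equation}
Hence, if $m$ is regular and $g=m$, then $(*)$ holds for $K$ if and only if $\nu^K_t\to\kappa^{1/(n+1)}\mu$ weakly.

\head{Proof of Theorem 3}
(a) $\Rightarrow$ (b). The set $\partial K\cap H$ is $\mu$-null and the new facets are flat. So $as(K)=as(K\cap H^+)+as(K\cap H^-)$, and (b) follows.

\medskip\noindent
(b) $\Rightarrow$ (c). Since $(K\cap H^\pm)_t\subseteq K_t\cap H^\pm$, condition (b) gives
\begin{equation}\label{local}
|(K_t\cap H^+)\setminus(K\cap H^+)_t|=o(m(t)).
\end{equation}

We first apply this to $B$. Let $0<\varepsilon<1$ and $\lambda=2^{n\beta}(1-\varepsilon)^{-\frac{n-1}{n+1}}$. For $x\in\partial B$, the ellipsoid
$$E^x=\{(1-u)x+z:\ z\perp x,\ (1-\varepsilon)\|z\|^2+\lambda u^2\le2u\}$$
has volume $2^{-n}|B|$. Choose a cap $B\cap H^+$ of diameter at most $2\varepsilon/\lambda$, and a compact set $U\subseteq\partial B\cap{\rm int}(H^+)$ with $\mu(U)>0$. For $x\in U$, the points of the cap satisfy $\|z\|^2\le2u$ and $\lambda u\le2\varepsilon$. So the cap lies in $E^x$.

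By (\ref{ell}), for small $t$ the points $(1-u)x$ with $x\in U$ and $\lambda u\in Y(2^nt)$ lie in $H^+$ but not in $(B\cap H^+)_t$. They lie in $B_t$ unless $u\in Y(t)$. The left side of (\ref{local}) is therefore at least
$$\tfrac12\mu(U)\left(\lambda^{-1}m(2^nt)-m(t)\right).$$
Thus $\limsup m(2^nt)/m(t)\le\lambda$. Let $\varepsilon\to0$. By Lemma 10, $m(2^nt)/m(t)\to2^{n\beta}$, $m$ is regular, and $(*)$ holds for $2B$. From now on $g=m$.

On $\partial T$, the measure $\kappa^{1/(n+1)}\mu$ is carried by the graph of $f$, where it equals
$$(\det D^2f)^{\frac1{n+1}}dz=1_{J^{n-1}}(z)\,dz.$$
Let $x_0$ be a point of the graph over ${\rm int}(J)^{n-1}$. Near $x_0$ the graph is a paraboloid. So a hyperplane $H$ parallel and close to the tangent hyperplane cuts off a cap $T\cap H^+$ of this paraboloid, with $x_0\in{\rm int}(H^+)$. For this cap $\kappa_*=\kappa$ a.e., by Lemma 9 (ii). By (\ref{weak}), its measures $\nu_t$ converge to its own measure $\kappa^{1/(n+1)}\mu$.

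By (\ref{local}), every limit point $\nu$ of $\nu^T_t$ therefore equals $\kappa^{1/(n+1)}\mu$ near $x_0$. The points $x_0$ carry all of this measure. With (\ref{weak}) we get $\nu=\kappa^{1/(n+1)}\mu$, so $(*)$ holds for $T$.

\medskip\noindent
(c) $\Rightarrow$ (a). By Lemma 10, $m$ is regular; take $g=m$. We show that at every normal point $x$ of every $K$
\begin{equation}\label{point}
\theta_t(x)/m(t)\to\kappa(x)^{\frac1{n+1}}.
\end{equation}
Then (\ref{polar}) and dominated convergence give (a) and the last assertion of the theorem. By Lemma 12 we need only the lower bound, and only for $\kappa(x)>0$. The idea is to place an affine copy of all of $K$ inside $T$, nearly osculating at $x$.

Let $z_0\in J_k^{n-1}$. The interval $J_k$ has length $4^{-k}$ and distance at least $2^{-k-2}$ from the rest of $J$. Hence for $\|z\|\le2^{-k-2}$
\begin{equation}\label{huber}
f(z_0+z)-f(z_0)-\langle\nabla f(z_0),z\rangle\le\min\{\|z\|^2/2,\ \sqrt n\,4^{-k}\|z\|\}.
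\end{equation}
Put $\vartheta_t(z_0)=|\{u\in(f(z_0),n/2):(z_0,u)\notin T_t\}|$. By Remark 2 (i), the heights $u-f(z_0)$ that occur tend to $0$ uniformly on $J_k^{n-1}$. By (c), $\nu^T_t\to\kappa^{1/(n+1)}\mu$. The limit gives no mass to the boundary of $J_k^{n-1}\times[-1,n/2]$. So for each $k$
\begin{equation}\label{mean}
\frac1{|J_k|^{n-1}}\int_{J_k^{n-1}}\vartheta_t(z_0)\,dz_0=(1+o(1))\,m(t).
\end{equation}

Fix $\varepsilon>0$. Apply to $\tilde K$ a linear map in the variable $z$ that turns $Q$ into $(1+\varepsilon)\|\cdot\|^2$. Its determinant is $\omega=\kappa(x)^{1/2}(1+\varepsilon)^{-(n-1)/2}$. Call the image $K'$, and put $\theta'_t=|\{u\in(0,h]:(0,u)\notin K'_t\}|$. Then $\theta_t(x)=\theta'_{\omega t}$.

There is $\eta>0$ such that $u\ge\|z\|^2/2$ at all points of $K'$ with $\|z\|\le2\eta$. Since $K'$ is convex and contains $0$, it follows that
\begin{equation}\label{cone}
K'\subseteq\{u\ge\min\{\|z\|^2/2,\ \eta\|z\|\}\}.
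\end{equation}
Let $K'\subseteq B(0,R)$ and $\rho=\sqrt n\,4^{-k}/\eta$. For $z_0\in J_k^{n-1}$ put
\begin{equation}\label{map}
A_{z_0}(z,u)=\left(z_0+\rho z,\ f(z_0)+\rho\langle\nabla f(z_0),z\rangle+\rho^2u\right).
\end{equation}
Fix $k$ so large that $\rho R\le2^{-k-2}$ and that all the bodies $A_{z_0}K'$ lie below the height $n$. By (\ref{huber}) and (\ref{cone}), $A_{z_0}K'\subseteq T$ for every $z_0\in J_k^{n-1}$.

As $\det A_{z_0}=\rho^{n+1}$, we get $A_{z_0}(K'_t)\subseteq T_{\rho^{n+1}t}$. Hence $\vartheta_{\rho^{n+1}t}(z_0)\le\rho^2\theta'_t$ for small $t$, uniformly in $z_0$. By (\ref{mean}) and regularity,
$$\theta'_t\ge(1-o(1))\,\rho^{-2}m(\rho^{n+1}t)=(1-o(1))\,m(t).$$
So $\liminf\theta_t(x)/m(t)\ge\omega^\beta$. Letting $\varepsilon\to0$ proves (\ref{point}). \hfill$\Box$

\head{Proof of Theorem 4}
The limit $c$ exists by Lemma 10, and the inequalities follow from (\ref{weak}) with $g=t^\beta$.

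Now consider $G_t$. It agrees with $F_t$ on ellipsoids. So $c>0$, and $Y(t)=(0,m(t))$ for small $t$. Let $x$ be a normal point, and let $t_j\to0$ and $u_j\in(0,h]$ be such that $y_j=x(u_j)\notin G_{t_j}(K)$. Then $u_j\to0$. By Lemmas 11 and 12 it suffices to show that
\begin{equation}\label{claim}
\limsup u_jt_j^{-\beta}\le c\,\kappa_*(x)^{\frac1{n+1}},
\end{equation}
and for this we may pass to subsequences.

Choose ellipsoids $E^j\supseteq K$, with centers $o_j$, such that $y_j\notin F_{t_j}(E^j)$. Write $y_j=x_j+s_j(o_j-x_j)$ with $x_j\in\partial E^j$ and $s_j\in(0,1]$. Let $\kappa_j$ be the curvature of $E^j$ at $x_j$. Let $\delta_j=s_jh_{E^j}$ be the distance from $y_j$ to the tangent hyperplane there. Since $|E^j|\ge|K|$, (\ref{ell}) and (\ref{curv}) give $s_j\to0$ and
\begin{equation}\label{delta}
(1+o(1))\,u_j={\rm dist}(y_j,\partial K)\le\delta_j\le(c+o(1))\,t_j^\beta\,\kappa_j^{\frac1{n+1}}.
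\end{equation}
By Lemma 9 (i), $\kappa_j^{1/(n+1)}\le C(\delta_j+{\rm diam}\,K)$. Together with (\ref{delta}) this forces $\delta_j\to0$.

Write $E^j=\{q_j\le0\}$, where $q_j$ is a convex quadratic polynomial whose coefficient vector has norm $1$. We may assume that $q_j\to q\ne0$. Then $q$ is convex and $q\le0$ on $K$. Also $q(x)=0$, because $q_j$ has a zero within distance $\delta_j$ of $y_j$. By Lemma 9 (ii), $\nabla q(x)\ne0$.

The level set of $q_j$ through $y_j$ has curvature $(1-s_j)^{1-n}\kappa_j$ at $y_j$. These numbers converge to the curvature of $\{q=0\}$ at $x$, which is at most $\kappa_*(x)$. Now (\ref{delta}) gives (\ref{claim}). \hfill$\Box$

\head{Proof of Theorem 5}
For a normal point $x$ put $\theta^+_t(x)=|\{u>0:x(-u)\in K_t\}|$. Suppose that $\tilde K$ contains $D\times\{v\}$, where $D\subseteq\R^{n-1}$ is an ellipsoid and $v>0$. Then $V(\tilde K,(0,-u))$ contains the cone with vertex $(0,-u)$ and base $\frac u{u+v}D\times\{0\}$. By Lemma 13 (i),
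\begin{equation}\label{lower}
d(K,x(-u))\ge\frac bn\,u\left(\frac u{u+v}\right)^{n-1}|D|.
\end{equation}
Take first the disc at height $h$ in (\ref{inside}). This shows that the values of $u$ counted in $\theta^+_t(x)$ tend to $0$ uniformly in $x$. So polar coordinates give
$$|K_t|-|K|=(1+o(1))\int_{\partial K}\theta^+_t\,d\mu .$$

By (\ref{inside}), the section of $\tilde K$ at height $u$ contains a ball of radius $\sqrt{ru/2}$ if $u\le u_0$. If $u_0<u\le h$, it contains a ball of radius $\alpha u/h\ge\alpha^2u\ge\alpha^4\sqrt{ru/2}$. Thus (\ref{lower}) with $v=u$ gives $d(K,x(-u))\ge b'u^{1/\beta}r^{(n-1)/2}$ for $u\le h$, with $b'>0$ independent of $x$. Therefore, for small $t$,
$$\theta^+_t(x)\le C\,t^\beta\,r(x)^{-\frac{n-1}{n+1}}.$$

Let $\kappa(x)=0$. If $Q'-Q$ is positive definite, the section at a small height $u$ contains $\{Q'\le2u\}$. Here $\det Q'$ can be arbitrarily small. So (\ref{lower}) gives $u^{-1/\beta}d(K,x(-u))\to\infty$, and $\theta^+_t(x)=o(t^\beta)$.

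Let $\kappa(x)>0$. The map $(z,v)\mapsto(Q^{1/2}z/\sqrt u,\ v/u)$ has determinant $\kappa(x)^{1/2}u^{-1/\beta}$ and sends $(0,-u)$ to $-e_n$. As $u\to0$, the images of $\tilde K$ converge to $\Pi$ in the sense of Lemma 13 (ii). Hence $d(K,x(-u))\sim\gamma\,\kappa(x)^{-1/2}u^{1/\beta}$, and $\theta^+_t(x)\sim(t/\gamma)^\beta\kappa(x)^{1/(n+1)}$.

By (\ref{roll}) and dominated convergence, the theorem holds with $c=\gamma^{-\beta}$. \hfill$\Box$

\head{Proof of Theorem 6}
As in [S] and [B-S-W], we compare $P$ with simplices adapted to a flag. The numbers $d(\Sigma(R),{\bf1})$ are positive and nondecreasing for $R>n$, so $\sigma$ exists. Covariance under diagonal maps and monotonicity give
\begin{align}
d(\Sigma(1),y)&\ge d(\Sigma(R),{\bf1})\,\textstyle\prod y_i&&\mbox{if $0<y_i\le1/R$ for all $i$},\label{s1}\\
d(K,y)&\le\sigma\,\textstyle\prod y_i&&\mbox{if $K\subseteq[0,\infty)^n$}.\label{s2}
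\end{align}

The barycentric subdivision of $P$ has one simplex $S={\rm co}[v_0,\dots,v_n]$ for each flag. Here $v_i$ is the centroid of $P^i$, and $P^n=P$. Write the points of $S$ as
$$y=v_0+\sum_{i=1}^n\xi_i(v_i-v_{i-1}),\qquad1\ge\xi_1\ge\dots\ge\xi_n\ge\xi_{n+1}=0.$$
The barycentric coordinate belonging to $v_i$ is $\lambda_i=\xi_i-\xi_{i+1}$, for $1\le i\le n$. Put $\omega=n!\,|S|$ and $p(y)=\omega\prod\xi_i$. The set $\{\xi\in[0,1]^n:\prod\xi_i\le s\}$ has volume asymptotic to $s(\log\frac1s)^{n-1}/(n-1)!$. By symmetry,
\begin{equation}\label{log}
|\{y\in S:p(y)\le s\}|\sim\frac{s\,(\log\frac1s)^{n-1}}{n!\,(n-1)!}\qquad(s\to0).
\end{equation}
For $0<\varepsilon<1/n$ let $S^\varepsilon\subseteq S$ be given by $\xi_1\le\varepsilon$ and $\xi_{i+1}\le\varepsilon\xi_i$ for all $i$. It is the image of $S$ under $\xi_i\mapsto\varepsilon^i\xi_i$. This map multiplies volume and $p$ by the same factor, so (\ref{log}) also holds with $S^\varepsilon$ in place of $S$. Consequently
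\begin{equation}\label{rest}
|\{y\in S\setminus S^\varepsilon:p(y)\le s\}|=o\left(s\,(\log\tfrac1s)^{n-1}\right).
\end{equation}

There is $a>0$ such that $v_j\pm a(v_i-v_{i-1})\in P^j$ whenever $1\le i\le j$. Let $y\in{\rm int}(S)$. For each $i$ there is $j\ge i$ with $\lambda_j\ge\xi_i/n$, and so $y\pm\frac an\xi_i(v_i-v_{i-1})\in P$. The convex hull of these $2n$ points contains an ellipsoid centered at $y$ whose volume is a fixed multiple of $p(y)$. By Remark 2 (i), $d(P,y)\ge a'p(y)$ with $a'>0$ independent of $y$. By (\ref{rest}), the contribution of $S\setminus S^\varepsilon$ to $|P\setminus P_t|$ is negligible.

Let $y\in{\rm int}(S^\varepsilon)$. Then $(1-\varepsilon)\xi_i\le\lambda_i\le\varepsilon$. By (\ref{s1}),
$$d(P,y)\ge d(S,y)\ge(1-\varepsilon)^n\,d(\Sigma(1/\varepsilon),{\bf1})\,p(y).$$
Choose affine functions $l_i\ge0$ on $P$ that vanish on $P^{i-1}$ and satisfy $l_i(v_i)=1$. Then
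$$l_i(y)=\lambda_i+\sum_{j>i}l_i(v_j)\lambda_j\le(1+C\varepsilon)\,\xi_i .$$
The map $(l_1,\dots,l_n)$ has determinant $\pm1/\omega$ and sends $P$ into $[0,\infty)^n$. By (\ref{s2}),
$$d(P,y)\le(1+C\varepsilon)^n\,\sigma\,p(y).$$
Apply (\ref{log}) for $S^\varepsilon$ and let $\varepsilon\to0$. This gives
$$\frac{|S\setminus P_t|}{t\,(\log\frac1t)^{n-1}}\to\frac1{\sigma\,n!\,(n-1)!},$$
also when $\sigma=\infty$. Summation over the flags ends the proof. \hfill$\Box$

\head{Proof of Corollary 8}
(i) The sets $G_t(K)$ are compact and convex, contain $F_t(K)$, and $G_t(B)=F_t(B)$. Covariance and monotonicity are clear. With $G_0(K)=K$, it remains to check that $G_t(K)\subseteq{\rm int}(G_s(K))$ for $0\le s<t$.

Let $x\in\partial K$. Choose coordinates with $x=0$ and $K\subseteq\{\|z\|\le R,\ 0\le u\le R\}$. The ellipsoid
$$\left\{\delta\|z\|^2/R^2+(u+\delta)^2/(R+\delta)\le2(u+\delta)\right\}$$
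contains $K$. Its cap $\{u\le0\}$ contains $x$ and has volume $O(\delta)$. So $x\notin G_t(K)$, which is the case $s=0$. Now let $y\in G_t(K)$ and $\lambda^n=s/t>0$. Then $y'+\lambda(K-y)\subseteq K$ for all $y'$ near $y$, and hence $y'\in G_s(K)$.

By Theorem 4, the left side of $(*)$ is $as_*(K)/as(B)$. For $K=[-1,1]^n+\varepsilon B$ with $\varepsilon\le1$, Lemma 9 (i) bounds $\kappa_*$ by a constant depending only on $n$. But $\kappa=\varepsilon^{1-n}$ on the spherical parts of $\partial K$. So $as_*(K)<as(K)$ for small $\varepsilon$.

Finally let $n\ge3$, and let $K$ be smooth with $\kappa>0$ and $as_*(K)=as(K)$. At almost every $x$ there are circumscribed ellipsoids whose curvature at $x$ tends to $\kappa(x)$. As in the proof of Theorem 4, a subsequence converges to a quadric that encloses $K$ and has curvature $\kappa(x)$ at $x$. Its second fundamental form is at most that of $K$ and has the same determinant, so the two forms are equal. Since $K$ lies on one side of the quadric, the third order terms agree as well. Thus the affine cubic form of $\partial K$ vanishes a.e., and so everywhere. By the Pick--Berwald theorem [N-S], a nondegenerate hypersurface with vanishing cubic form lies in a quadric. So $K$ is an ellipsoid.

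\medskip\noindent
(ii) Interlacing sequences shows that they all have the same limit $\gamma$, and $\gamma>0$ by Remark 2 (i). For $z_0\in{\rm int}(J)^{n-1}$, take the preimages of $T$ under the maps (\ref{map}) with $\rho\to0$. This gives $d(T,(z_0,f(z_0)+u))\sim\gamma u^{1/\beta}$, and so $\vartheta_t(z_0)\sim(t/\gamma)^\beta$. By Fatou's lemma,
$$\liminf t^{-\beta}\Delta_t(T)\ge\gamma^{-\beta}as(T).$$
The same computation applies on the axis of a cap of $\Pi$, at whose apex $\kappa_*=\kappa=1$. By Lemma 12, $c=\gamma^{-\beta}$. Theorem 4 now gives condition (c) of Theorem 3.

In Examples 2 and 5, $d(K,y)$ depends only on $K\cap(y-\lambda(K-y))$ for a fixed $\lambda$; in Example 5 take $\lambda$ with $-L\subseteq\lambda L$. This set is bounded for $K=\Pi$, so $d(K^j,e_n)$ is eventually constant. In Example 3 the bodies $(K^j-e_n)^\circ$ converge to the ellipsoid $(\Pi-e_n)^\circ$.

\medskip\noindent
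(iii) For large $R$ we have $\Sigma(R)\cap(2\cdot{\bf1}-\Sigma(R))=[0,2]^n$, so $\sigma=2^{n-1}$ for $C_t$. The bodies $(\Sigma(R)-{\bf1})^\circ$ converge to $-\Sigma(1)$, so $\sigma=n!$ for $S_t$. Among the functions $0\le\phi\le1$ on $[0,\infty)^n$ with given integral, the mean of $\sum y_i$ is smallest for the indicator of a simplex $\Sigma(\rho)$. Since $\Sigma(n+1)$ has centroid ${\bf1}$, we get $\sigma=(n+1)^n/n!$ for $M_t$. \hfill$\Box$

\head{Proof of Lemma 9}
(i) A cap of $B$ of height $s$ has volume at most $C_ns^{1/\beta}$. So $|K|\le C_n(|E|/|B|)(\delta/h_E)^{1/\beta}$, and (\ref{curv}) gives the claim.

(ii) If $\nabla q(x)=0$, then $q\ge0$, so $q$ vanishes on $K$ and $q=0$. For the second claim we may assume that the curvature is positive. Put $l(y)=\langle\nabla q(x),y-x\rangle$. Then $l\le q\le0$ on $K$, and $l+\lambda l^2\le0$ on $K$ for a small $\lambda>0$. For $0<\varepsilon<1$ the polynomial $(1-\varepsilon)q+\varepsilon(l+\lambda l^2)$ has positive definite Hessian. It defines an ellipsoid containing $K$, whose curvature at $x$ is $(1-\varepsilon)^{n-1}$ times that of $\{q=0\}$. \hfill$\Box$

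\head{Proof of Lemma 10}
The set $B_t$ is rotation invariant and $\sup Y(t)\to0$. So
$$\Delta_t(B)=n|B|\int_{Y(t)}(1-s)^{n-1}ds=(1+o(1))\,as(B)\,m(t).$$
For $\lambda\ge1$, the ellipsoid $E(\lambda)$ lies in the unit ball $E(1)$. If $s\in Y(t)$, then $(0,s)\notin E(1)_t$, and hence $(0,s)\notin E(\lambda)_t$. By (\ref{ell}),
$$s\in Y(t),\ \ 1\le\lambda\le1/s\quad\Longrightarrow\quad\lambda s\in Y(\lambda^{1/\beta}t).$$
The choice $\lambda=1/s$ shows that $s<(t/\tau)^\beta$. If $t<t'\le\tau$, we may therefore take $\lambda=(t'/t)^\beta$ for all $s\in Y(t)$. This gives $m(t')\ge(t'/t)^\beta m(t)$.

Put $\ell(t)=m(t)/t^\beta$. Since $\ell$ is monotone, $\ell(2^nt)/\ell(t)\to1$ implies $\ell(\lambda t)/\ell(t)\to1$ for all $\lambda>0$. Finally, $\Delta_t(2B)=2^n\Delta_{t/2^n}(B)$ and $as(2B)=2^{n(1-\beta)}as(B)$. So $(*)$ for $2B$ says that $\ell(t/2^n)/\ell(t)\to1$. \hfill$\Box$

\head{Proof of Lemma 11}
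Fix $p$ with $\beta<p<2/n$. Then $a=np-1\in(0,1)$. There is $t_0$ such that $g(2t)\le2^pg(t)$ and $m(t)\le Cg(t)$ for $t\le t_0$. Iterating, and using $m\le1$, we obtain
\begin{equation}\label{potter}
t^p\le Cg(t),\qquad m(\lambda t)\le C\lambda^pg(t)\qquad(t\le t_0,\ \lambda\ge1).
\end{equation}
Compare $\tilde K$ with the ellipsoid in (\ref{inside}). By (\ref{ell}) and (\ref{potter}), the values $u\le u_0$ contribute to $\theta_t(x)$ at most
$$u_0\,m(tu_0^{-n})\le Cg(t)\,u_0^{-a}.$$
The point $x(u)$ is the center of a ball in $K$ of radius $\alpha u/h\ge\alpha^2u$. By Remark 2 (i), only values $u\le u_1=\alpha^{-2}(t/\tau)^{1/n}$ contribute. If $u_1>u_0$, then
$$u_1\le u_1^{np}u_0^{-a}\le Cg(t)\,u_0^{-a}.$$
Since $u_0=\alpha^4r(x)/2$, the lemma follows. \hfill$\Box$

\head{Proof of Lemma 12}
Let $E$ be an ellipsoid with $x\in\partial E$ and outer normal $N(x)$ there. For small $u>0$, let $s(u)$ be the parameter $s$ of the point $x(u)$ in (\ref{ell}). This function is smooth, with $s(0)=0$ and $s'(0)=1/h_E$. So for a small fixed $\delta$, by (\ref{ell}) and (\ref{curv}),
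\begin{equation}\label{thick}
\frac{|\{u\in(0,\delta):x(u)\notin E_t\}|}{g(t)}=(1+o(1))\,h_E\,\frac{m(t|B|/|E|)}{g(t)}\to c_g\,\kappa_E(x)^{\frac1{n+1}}.
\end{equation}
For small $t$, only values $u<\delta$ are counted in $\theta_t(x)$. If $E\supseteq K$, then $E_t\supseteq K_t$, and (\ref{thick}) gives the lower bound.

If $Q'-Q$ is positive definite, then $E(Q',\lambda)\subseteq\tilde K$ for large $\lambda$. Indeed, these ellipsoids lie in $\{u\ge Q'(z)/2\}$ and shrink to $0$. So (\ref{thick}) gives the upper bound with $\det Q'$ in place of $\kappa(x)$. Let $Q'\to Q$. \hfill$\Box$

\head{Proof of Lemma 13}
(i) Any two of the cones in the statement are affinely equivalent, vertex to vertex. Every $V(K,y)$ contains such a cone with vertex $y$ and is contained in another. Fix a pair $(K^0,y_0)$ and such a cone $W^0\supseteq V(K^0,y_0)$. Mapping $W^0$ onto $W$ gives
$$d(K,y)\ge\frac{|W|}{|W^0|}\,d(K^0,y_0).$$
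Both pairs are arbitrary. So $d$ is identically $0$, identically $\infty$, or everywhere positive and finite. Definition 1 excludes the first two cases.

\medskip\noindent
(ii) The projective map $\Phi(z,u)=(z,1)/(u+1)$ preserves convexity on $\{u\ge0\}$. It sends $-e_n+s(\zeta,1)$ to $(\zeta,1/s)$. The closure of $\Phi(\Pi)$ is the ellipsoid $\{(\zeta,v):\|\zeta\|^2\le2v(1-v)\}$. By convexity, the bodies $\Phi(K^j)$ converge to it in the Hausdorff metric.

Let $Z_j$ be the projection of $\Phi(K^j)$ to $\R^{n-1}$, and let $1/s_j(\zeta)$ be the largest $v$ with $(\zeta,v)\in\Phi(K^j)$. Then
$$V(K^j,-e_n)=\{-e_n+s(\zeta,1):\zeta\in Z_j,\ 0\le s<s_j(\zeta)\}.$$
The sets $Z_j$ converge to $Z=\{\|\zeta\|^2\le1/2\}$. If $\zeta_j\in Z_j$ and $\zeta_j\to\zeta$, then
$$s_j(\zeta_j)\to s_\infty(\zeta)=\frac2{1+\sqrt{1-2\|\zeta\|^2}}.$$
For $\zeta\in{\rm int}(Z)$ this is the usual convergence of concave functions. For $\zeta\in\partial Z$ it holds because the ellipsoid has only one point over $\zeta$.

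Let $L^j$ be a second such sequence, with data $Z'_j$ and $s'_j$. Given $\varepsilon\in(0,1)$, choose $\eta\in(0,\varepsilon)$ with $s_\infty((1-\eta)\zeta)>(1-\varepsilon)s_\infty(\zeta)$ on $Z$. By compactness, for large $j$ we have $(1-\eta)Z_j\subseteq Z'_j$ and $s'_j((1-\eta)\zeta)\ge(1-\varepsilon)s_j(\zeta)$ on $Z_j$. So the affine map
$$-e_n+s(\zeta,1)\longmapsto-e_n+(1-\varepsilon)\,s\,((1-\eta)\zeta,1)$$
sends $V(K^j,-e_n)$ into $V(L^j,-e_n)$. Hence $d(L^j,-e_n)\ge(1-\varepsilon)^{2n}d(K^j,-e_n)$.

By symmetry, $d(L^j,-e_n)/d(K^j,-e_n)\to1$. Applied to pairs of subsequences, this shows that $\log d(K^j,-e_n)$ is a Cauchy sequence. Its limit does not depend on the sequence $K^j$. \hfill$\Box$

\head{Proof of Proposition 7}
By covariance, (iv) holds for all inscribed ellipsoids that touch $\partial K$. In particular $K\setminus K_t$ lies within distance $(C_0t/\tau)^{1/n}$ of $\partial K$, and $\Delta_t(B)\sim as(B)\,m(t)$.

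Apply (v) to $E(\lambda)$ at $0$, with $\rho=1$ and any $\lambda>0$. Put $a_\pm=(1\pm\varepsilon)(1\mp\varepsilon)^{-n}$. By (\ref{ell}), for small $t$
$$m(a_-t)\le\lambda^{-1}m(\lambda^{1/\beta}t)\le m(a_+t).$$
Given $\Lambda>0$, the choices $\lambda=(\Lambda a_\pm)^\beta$ show that $(\Lambda a_-)^\beta\le m(\Lambda t)/m(t)\le(\Lambda a_+)^\beta$ for small $t$. So $m$ is regular.

Take $g=m$. The proof of Lemma 11 uses only inscribed ellipsoids, so it applies with $C_0t$ in place of $t$. The same holds for the upper bound in Lemma 12, which acquires a factor $C_0^\beta$. This proves (\ref{point}) when $\kappa(x)=0$.

If $\kappa(x)>0$, a linear map of determinant $1$ in the variable $z$ turns $Q$ into $\|\cdot\|^2/\rho$, where $\rho^{1-n}=\kappa(x)$. Then (v) and (\ref{thick}), with $\varepsilon\to0$, give (\ref{point}). We conclude by (\ref{polar}) and dominated convergence. \hfill$\Box$

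\end{document}
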